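\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm,mathrsfs,enumerate}
\usepackage[parfill]{parskip}
\usepackage[e]{esvect}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\wC}{\widetilde{\mathscr{C}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\rL}{\mathrm{L}}
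\newcommand{\rN}{\mathrm{N}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfJ}{\mathbf{J}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\tth}{\mathtt{h}}
\newcommand{\ti}{\mathtt{i}}
\newcommand{\tj}{\mathtt{j}}
\newcommand{\tk}{\mathtt{k}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\del}{\partial}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\shift}[1]{\langle #1\rangle}

\begin{document}

\title[Reconstruction of pretriangulated 2-representations]{Reconstruction and simplicity of pretriangulated 2-representations}
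\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that all cyclic pretriangulated $2$-representations of a dg $2$-category are given by modules over dg algebra $1$-morphisms in its cocompletion if and only if it has compact left adjoints. We also give a necessary and sufficient condition for reconstruction up to homotopy. No compactness is required of the $2$-representations. Further, we classify the compact quotient-simple pretriangulated $2$-representations of the pretriangulated hull of any finitary $2$-category, which answers a question of Laugwitz and Miemietz.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic tool in the study of categorical actions is their description by algebras internal to the acting category. It goes back to Ostrik \cite{Os} for fusion categories and was developed for fiat $2$-categories in \cite{MMMT}.

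Laugwitz and Miemietz \cite{LM1} brought this tool to dg $2$-categories $\cC$. Their main result, \cite[Corollary~4.11]{LM1}, concerns a pretriangulated $2$-representation $\bfM$ with a $\cC$-generator $X$. It identifies the dg idempotent completion $\bfM^\circ$ with a $2$-representation $\bfM_{\rA_X}$ of modules over the dg algebra $1$-morphism $\rA_X=[X,X]$. There are two hypotheses: $\bfM$ is compact, and $\cC$ has compact left adjoints. The homotopy version \cite[Corollary~4.22]{LM1} rests on the same hypotheses, so it needs adjunctions which hold strictly.

For $\Bbbk$-linear categories, both kinds of hypotheses have been studied since. Stroi\'nski \cite{St} removed finiteness assumptions by using algebras in presheaf categories; see also \cite{MMV}. Without adjoints, reconstruction from algebras fails in examples \cite[Example~2.20]{DSS}. It is recovered if algebras are replaced by monoids in Tambara modules \cite{St} or by lax module monads \cite{SZ}, and \cite{St} contains a criterion for a given generator to yield an ordinary algebra. The closest result to a converse that we know of is in \cite{SZ}, where left rigidity of the category of finite-dimensional comodules over a bialgebra is characterized by its lax module endofunctors being strong.

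In this paper, we determine exactly for which dg $2$-categories the reconstruction theorem holds. We then turn to the $2$-representations which play the role of simple modules. Write $\wC$ for the local cocompletion of $\cC$. Our results are as follows.
\begin{itemize}
\item Theorem~\ref{thm:strict} states that every cyclic $\bfM$ satisfies $\bfM^\circ\simeq\bfM_\rA$, for some dg algebra $1$-morphism $\rA$ in $\wC$, \emph{if and only if} $\cC$ has compact left adjoints. In that case, $\rA=\rA_X$ works for every generator $X$. Thus, one hypothesis in the theorem of Laugwitz--Miemietz can be dropped and the other cannot be weakened. Sufficiency is a dg version of the argument in \cite{St}. The new part is necessity, where neither the algebra nor the equivalence is prescribed.
\item Theorem~\ref{thm:homotopy} is the corresponding characterization for quasi-equivalences up to direct summands. For a monoidal dg category, the condition is that left adjoints exist in $\wC$ up to homotopy. For several objects, the exact condition is strictly weaker, see Definition~\ref{def:weak} and Section~\ref{sec:twoobjects}.
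\item Let $\cD$ be any finitary $2$-category. In \cite[Question~5.5]{LM1}, it is asked whether its pretriangulated hull $\ov{\cD}$ has quotient-simple $2$-representations other than the hulls $\ov{\bfS}$ of simple transitive $2$-representations $\bfS$ of $\cD$. Theorem~\ref{thm:class} lists all compact ones, up to dg idempotent completion. For each $\bfS$, there is one for every $\cD$-stable thick subcategory of the bounded homotopy category of $\bfS$, and one further acyclic one.
\item If $\cD$ is weakly fiat, each $\bfS$ contributes exactly three, and only $\ov{\bfS}$ is not acyclic (Corollary~\ref{cor:fiat}). The non-acyclic ones were known for $\cD=\cC_\Bbbk$ by \cite[Proposition~5.3]{LM1}, and the dg \emph{cell} $2$-representations for projective bimodules are classified in \cite{LM2}. Without adjoints, further non-acyclic examples do occur (Section~\ref{sec:nonfiat}).
\end{itemize}

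Section~\ref{sec:gen} fixes conventions, and Section~\ref{sec:adj} expresses the existence of adjoints through Tambara modules. The reconstruction theorems are proved in Section~\ref{sec:alg}. The classification is in Section~\ref{sec:simple}, which depends only on Section~\ref{sec:gen}. Section~\ref{sec:ex} contains examples.

\section{Generalities}\label{sec:gen}

\subsection{Dg categories and \texorpdfstring{$2$}{2}-representations}

Let $\Bbbk$ be any field. We follow the terminology of \cite{LM1}. In particular, a \textbf{dg morphism} is a closed morphism of degree zero, and \textbf{thick closures} are formed using shifts, cones, dg direct summands and dg isomorphisms. For a dg category $\A$, we write $\ov{\A}$ for its category of one-sided twisted complexes and $\A^\circ$ for its dg idempotent completion.

We use three $\Bbbk$-linear categories with the same objects as $\A$. The morphisms of $\GG(\A)$ are all morphisms of degree zero, those of $\Z(\A)$ are the dg morphisms, and $\K(\A)$ is the homotopy category. The letter $\HH$ stands for one of $\GG,\Z,\K$, and $\Hom_\HH$ for the corresponding morphism spaces. A dg morphism which is invertible in $\GG$ is invertible in $\Z$.

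Let $\cC$ be a small dg $2$-category. A \textbf{pretriangulated $2$-representation} $\bfM$ is a dg $2$-functor from $\cC$ to essentially small pretriangulated categories. Such $2$-representations are the same for $\cC$ and $\ov{\cC}$ by \cite[Lemma~3.4]{LM1}, so \emph{we assume that $\cC$ is pretriangulated}. Actions and horizontal composition are written as juxtaposition, and $\circ$ is vertical composition.

An object $X\in\bfM(\ti)$ is a \textbf{$\cC$-generator} if each $\bfM(\tj)$ is the thick closure of the objects $\rG X$, $\rG\in\cC(\ti,\tj)$. If one exists, $\bfM$ is \textbf{cyclic}. We call $X$ a \textbf{homotopy generator} if the $\rG X$ generate each $\K(\bfM(\tj))$ as a thick triangulated subcategory. This includes $\cC$-generators and the $\cC$-quasi-generators of \cite{LM1}.

\begin{definition}
A morphism $\Phi\colon\bfN\to\bfM$ of pretriangulated $2$-representations is an \textbf{$\HH$-equivalence up to summands} if each $\HH(\Phi_\tj)$ is fully faithful and every object of $\HH(\bfM(\tj))$ is a retract of an object in its image. For $\HH=\K$, we speak of a \textbf{quasi-equivalence up to summands}.
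\end{definition}

The latter means that $\Phi$ induces an equivalence of the idempotent completed homotopy $2$-representations, as in \cite[Corollary~4.22]{LM1}.

\subsection{Cocompletions}

Let $\wt{\A}$ be the dg category of dg functors from $\A^{\mathrm{op}}$ to complexes. It is the free cocompletion of $\A$ under weighted colimits \cite[Theorem~4.51]{K}. We identify $\A^\circ$ with the thick closure of the representable modules.

Set $\wC(\ti,\tj)=\wt{\cC(\ti,\tj)}$ and $\wt{\bfM}(\ti)=\wt{\bfM(\ti)}$. Composition and action extend to dg functors which are cocontinuous in each variable; this is Day convolution \cite{Da}. Thus, $\wC$ is a dg bicategory acting on $\wt{\bfM}$. We suppress its coherence isomorphisms. The dg $2$-category $\vv{\cC}$ of \cite{LM1} consists of the cokernels in $\wC$ of dg morphisms in $\cC$. By \cite[Lemma~2.11]{LM1}, these are the \textbf{compact} modules, that is, those $\rL$ for which $\Hom(\rL,-)$ preserves filtered colimits.

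Every $\rL\in\wC(\ti,\tj)$ is a quotient of a direct sum of representable modules. Hence, for a cocontinuous dg functor $\Theta$ from $\wC(\ti,\tj)$ to a category of dg modules,
\begin{equation}\label{eq:dense}
\text{$\Theta(\rL)$ is the sum of the images of the $\Theta(w)$,}
\end{equation}
where $w\colon\rE\to\rL$ runs over the dg morphisms with $\rE\in\cC(\ti,\tj)$.

\subsection{Internal homs}

For $X\in\wt{\bfM}(\ti)$ and $Z\in\wt{\bfM}(\tj)$, the \textbf{internal hom} $[X,Z]\in\wC(\ti,\tj)$ is the module $\rH\mapsto\Hom(\rH X,Z)$. By the Yoneda lemma and cocontinuity, there is a natural dg isomorphism
\begin{equation}\label{eq:adj}
\Hom(\rH,[X,Z])\cong\Hom(\rH X,Z),\qquad \rH\in\wC(\ti,\tj).
\end{equation}
Morphisms which correspond under \eqref{eq:adj} are called \textbf{mates}. Let $\ev\colon[X,Z]X\to Z$ be the mate of the identity, and let $\eta_X\colon\one_\ti\to[X,X]$ be the mate of $\id_X$. The mates of the morphisms $\rG\ev$ are dg morphisms
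\[
\theta^X_{\rG,Z}\colon \rG[X,Z]\longrightarrow[X,\rG Z].
\]
They are natural in $X$, $\rG$ and $Z$ with respect to all morphisms, closed or not, and satisfy
\begin{equation}\label{eq:theta}
\theta^X_{\one,Z}=\id,\qquad \theta^X_{\rG\rH,Z}=\theta^X_{\rG,\rH Z}\circ\rG\theta^X_{\rH,Z}.
\end{equation}

The $2$-representation $\bfM$ is \textbf{compact} if $[X,Z]$ is compact for all objects $X,Z$ of $\bfM$. We call $\cC$ \textbf{finite} if each $\cC(\ti,\tj)$ is the thick closure of one object and has morphism complexes of finite total dimension. In that case, $\wC(\ti,\tj)$ is the category of dg modules over a finite-dimensional dg algebra, so a module is compact exactly if its values are finite-dimensional. Hence, for finite $\cC$, a $2$-representation is compact if and only if its morphism complexes are finite-dimensional.

\section{Adjunctions and Tambara modules}\label{sec:adj}

\subsection{Left adjoints}

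A \textbf{left adjoint in $\HH\wC$} of $\rF\in\cC(\ti,\tj)$ is some ${}^*\rF\in\wC(\tj,\ti)$ with morphisms $u\colon\one_\tj\to\rF({}^*\rF)$ and $c\colon({}^*\rF)\rF\to\one_\ti$ in $\HH$ which satisfy the triangle identities in $\HH$. Following \cite{LM1}, $\cC$ \textbf{has compact left adjoints} if every $\rF$ has a left adjoint in $\Z\wC$ which is compact. The first lemma is standard, cf.\ \cite[Lemma~2.10]{DSS} and \cite[Lemma~4.7]{LM1}.

\begin{lemma}\label{lem:strong}
If $\rG$ has a left adjoint in $\HH\wC$, then all $\theta^X_{\rG,Z}$ are invertible in $\HH$.
\end{lemma}
\begin{proof}
For any $1$-morphism $\rH$ of $\wC$ parallel to $\rG[X,Z]$, we have bijections
\begin{align*}
\Hom_\HH(\rH,\rG[X,Z])&\cong\Hom_\HH(({}^*\rG)\rH,[X,Z])\cong\Hom_\HH(({}^*\rG)\rH X,Z)\\
&\cong\Hom_\HH(\rH X,\rG Z)\cong\Hom_\HH(\rH,[X,\rG Z]).
\end{align*}
The first three send $f$ to $\rG\ev\circ fX$. So the composite is $\theta^X_{\rG,Z}\circ-$, and the Yoneda lemma applies.
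\end{proof}

View $\rF\in\cC(\ti,\tj)$ as an object of the principal $2$-representation $\cC(\ti,-)$, and put
\[
\theta_\rF:=\theta^\rF_{\rF,\one}\colon\rF[\rF,\one_\ti]\longrightarrow[\rF,\rF].
\]

\begin{lemma}\label{lem:criterion}
The following are equivalent for $\rF\in\cC(\ti,\tj)$:
\begin{enumerate}[(a)]
\item $\rF$ has a left adjoint in $\HH\wC$;
\item $\theta_\rF$ is invertible in $\HH$;
\item $\eta_\rF$ factors through $\theta_\rF$ in $\HH$.
\end{enumerate}
If they hold for $\HH=\GG$, then $\rF$ has a compact left adjoint in $\Z\wC$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:strong}, (a) implies (b), which implies (c). Assume that $\eta_\rF=\theta_\rF\circ u$. Put $\rL=[\rF,\one_\ti]$ and $c=\ev\colon\rL\rF\to\one_\ti$. Taking mates gives $\rF c\circ u\rF=\id_\rF$. The mate of $c\rL\circ\rL u\colon\rL\to\rL$ is
\[
c\circ c\rL\rF\circ\rL u\rF=c\circ\rL\rF c\circ\rL u\rF=c,
\]
so $c\rL\circ\rL u=\id_\rL$. This proves (a).

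Condition (b) is the same for $\GG$ and $\Z$. A left adjoint in $\Z\wC$ is compact because $\Hom({}^*\rF,-)\cong\Hom(\one_\tj,\rF-)$ is cocontinuous.
\end{proof}

\subsection{Weak left adjoints}

From now on, $\HH$ is $\GG$ or $\K$.

\begin{definition}\label{def:weak}
We say that $\cC$ \textbf{has weak left adjoints in $\HH$} if, for all parallel $\rF,\rK\in\cC(\ti,\tj)$, the morphism $\eta_\rF\rK\colon\rK\to[\rF,\rF]\rK$ factors in $\HH$ through $\theta_\rF\rK$.
\end{definition}

\begin{proposition}\label{prop:weak}\leavevmode
\begin{enumerate}[(a)]
\item If all $1$-morphisms of $\cC$ have left adjoints in $\HH\wC$, then $\cC$ has weak left adjoints in $\HH$.
\item If $\cC$ has weak left adjoints in $\HH$, then every $\rF\in\cC(\ti,\ti)$ has a left adjoint in $\HH\wC$.
\item $\cC$ has weak left adjoints in $\GG$ if and only if it has compact left adjoints.
\end{enumerate}
\end{proposition}
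\begin{proof}
Parts (a) and (b) follow from Lemma~\ref{lem:criterion}, with $\rK=\one_\ti$ in (b). One direction of (c) follows from (a).

For the other, let $\rF\in\cC(\ti,\tj)$ and take $\rK=\rF$. We obtain $v\colon\rF\to\rF[\rF,\one_\ti]\rF$ of degree zero with $\theta_\rF\rF\circ v=\eta_\rF\rF$. Composing with $\ev\colon[\rF,\rF]\rF\to\rF$ gives $\rF\ev\circ v=\id_\rF$. By \eqref{eq:dense} and additivity, $v$ factors in $\GG$ through $\rF\rR\rF$ for some $\rR\in\cC(\tj,\ti)$. So $\rF$ is a retract of $\rF\rR\rF$ in $\GG$.

By (b) and Lemma~\ref{lem:strong}, both $\theta^\rF_{\rF\rR,\rF}$ and $\theta^\rF_{\rR\rF,\one}$ are invertible. By \eqref{eq:theta},
\[
\theta^\rF_{\rF\rR,\rF}=\theta^\rF_{\rF,\rR\rF}\circ\rF\theta^\rF_{\rR,\rF},\qquad
\theta^\rF_{\rF\rR\rF,\one}=\theta^\rF_{\rF,\rR\rF}\circ\rF\theta^\rF_{\rR\rF,\one}.
\]
The first equation shows that $\theta^\rF_{\rF,\rR\rF}$ is a split epimorphism. By the second, so is $\theta^\rF_{\rF\rR\rF,\one}$. Its retract $\theta_\rF$ is then a split epimorphism in $\GG$, and Lemma~\ref{lem:criterion} completes the proof.
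\end{proof}

\subsection{Tambara modules}

The following is a dg form of a notion from \cite{Ta}, which was applied to module categories in \cite{St}. A \textbf{Tambara module} $T$ at $\ti$ consists of dg functors $T\colon\cC(\ti,\tj)\to\wC(\ti,\tj)$, for all $\tj$, and dg morphisms $\tau_{\rG,\rH}\colon\rG T(\rH)\to T(\rG\rH)$, dg natural in the $1$-morphisms $\rG,\rH$ of $\cC$, such that
\[
\tau_{\one,\rH}=\id,\qquad\tau_{\rE\rG,\rH}=\tau_{\rE,\rG\rH}\circ\rE\tau_{\rG,\rH}.
\]
We call $T$ \textbf{$\HH$-reduced} if $T(\one_\ti)$ is a zero object in $\HH$. We call it \textbf{$\HH$-null} if $\Hom_\HH(\rK,T(\rG))=0$ for all $\tj$ and all $\rK,\rG\in\cC(\ti,\tj)$. Thus, $\GG$-null means zero, and $\K$-null means that all $T(\rG)$ are acyclic.

The morphisms $\tau_{\rG,\one}$ form a morphism of Tambara modules from $\rG\mapsto\rG T(\one_\ti)$ to $T$. Since composition preserves cokernels and cones, we obtain Tambara modules
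\[
T^\GG(\rG)=\operatorname{coker}(\tau_{\rG,\one}),\qquad T^\K(\rG)=\Cone(\tau_{\rG,\one}).
\]
As $\tau_{\one,\one}=\id$, the module $T^\HH$ is $\HH$-reduced.

\begin{proposition}\label{prop:tambara}
The following are equivalent:
\begin{enumerate}[(a)]
\item $\cC$ has weak left adjoints in $\HH$;
\item every $\HH$-reduced Tambara module is $\HH$-null;
\item $T^\HH$ is $\HH$-null whenever $T=[\rF,-]\rK$, with $\tau=\theta^\rF\rK$, for parallel $1$-morphisms $\rF,\rK$ of $\cC$.
\end{enumerate}
\end{proposition}
\begin{proof}
Clearly, (b) implies (c). In (c), the module $T^\HH(\rF)$ is the cokernel, respectively the cone, of $\theta_\rF\rK$. If $\Hom_\HH(\rK,T^\HH(\rF))=0$, then $\Hom_\HH(\rK,\theta_\rF\rK)$ is surjective. So (c) implies (a).

Assume (a). Let $T$ be $\HH$-reduced and $\rF,\rK\in\cC(\ti,\tj)$. For $\rG\in\cC(\ti,\tk)$, the maps
\[
\Hom(\rE\rF,\rG)\to\Hom(\rE T(\rF),T(\rG)),\qquad f\mapsto T(f)\circ\tau_{\rE,\rF},
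\]
define a dg morphism $[\rF,\rG]\to[T(\rF),T(\rG)]$. Let $\mu_\rG\colon[\rF,\rG]T(\rF)\to T(\rG)$ be its mate. Then
\begin{equation}\label{eq:mu}
\mu_\rF\circ\eta_\rF T(\rF)=\id,\qquad \mu_\rF\circ\theta_\rF T(\rF)=\tau_{\rF,\one}\circ\rF\mu_\one.
\end{equation}
The first identity holds by definition. By \eqref{eq:dense}, we may check the second after precomposing with $\rF wT(\rF)$, where $w\colon\rE\to[\rF,\one_\ti]$ is the mate of some $f\colon\rE\rF\to\one_\ti$. It then reads
\[
T(\rF f)\circ\tau_{\rF\rE,\rF}=\tau_{\rF,\one}\circ\rF T(f)\circ\rF\tau_{\rE,\rF},
\]
which follows from associativity and naturality of $\tau$.

Write $\eta_\rF\rK=\theta_\rF\rK\circ v$. For any $t\in\Hom_\HH(\rK,T(\rF))$, the interchange law and \eqref{eq:mu} give
\begin{align*}
t&=\mu_\rF\circ[\rF,\rF]t\circ\eta_\rF\rK
=\mu_\rF\circ\theta_\rF T(\rF)\circ\rF[\rF,\one_\ti]t\circ v\\
&=\tau_{\rF,\one}\circ\rF\mu_\one\circ\rF[\rF,\one_\ti]t\circ v.
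\end{align*}
So $t$ factors through $\rF T(\one_\ti)$, which is a zero object in $\HH$. This proves (b).
\end{proof}

\section{Reconstruction from dg algebra \texorpdfstring{$1$}{1}-morphisms}\label{sec:alg}

\subsection{Internal \texorpdfstring{$2$}{2}-representations}

Let $\rA\in\wC(\tth,\tth)$ be a \textbf{dg algebra $1$-morphism}, that is, a monoid whose structure maps are dg morphisms. Let $\bfM_\rA(\tj)$ be the thick closure of the free modules $\rG\rA$, $\rG\in\cC(\tth,\tj)$, among the right $\rA$-modules in $\wC(\tth,\tj)$. These categories are pretriangulated and dg idempotent complete, and $\cC$ acts by composition. For $\rA$ in $\vv{\cC}$, this is \cite[Definition~4.2]{LM1}. Restriction along the unit gives the usual dg isomorphism
\begin{equation}\label{eq:free}
\Hom_{\bfM_\rA}(\rH\rA,\rN)\cong\Hom_{\wC}(\rH,\rN).
\end{equation}

For $X\in\bfM(\ti)$, the $1$-morphism $\rA_X=[X,X]$ is a dg algebra $1$-morphism. Its unit is $\eta_X$ and its product is the mate of $\ev\circ\rA_X\ev$. It acts on $X$ by $\ev$. For a right $\rA_X$-module $\rN$, let $\Psi_X(\rN)$ be the coequalizer in $\wt{\bfM}$ of the two action maps $\rN\rA_XX\rightrightarrows\rN X$. This construction commutes with the action of $\cC$ and sends $\rG\rA_X$ to $\rG X$. It therefore defines the \textbf{comparison morphism}
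\[
\Psi_X\colon\bfM_{\rA_X}\longrightarrow\bfM^\circ.
\]
The next lemma is the dg counterpart of the criterion in \cite{St}.

\begin{lemma}\label{lem:comparison}\leavevmode
\begin{enumerate}[(a)]
\item If $X$ is a $\cC$-generator and $\theta^X_{\rG,X}$ is a dg isomorphism for all $\rG$ in $\cC$, then $\Psi_X$ is a dg equivalence.
\item If $X$ is a homotopy generator and $\theta^X_{\rG,X}$ is a quasi-isomorphism for all $\rG$ in $\cC$, then $\Psi_X$ is a quasi-equivalence up to summands.
\end{enumerate}
\end{lemma}
\begin{proof}
The module morphism corresponding to $h\colon\rH\to\rG\rA_X$ under \eqref{eq:free} is sent by $\Psi_X$ to $\rG\ev\circ hX$, the mate of $\theta^X_{\rG,X}\circ h$. So $\Psi_X$ induces isomorphisms, respectively quasi-isomorphisms, on morphism complexes between free modules. This property passes to shifts, cones and dg direct summands in each variable.

In (a), the essential image is thick, since the source is pretriangulated and dg idempotent complete. In (b), the essential image of $\K(\Psi_X)$ is a full triangulated subcategory, so its closure under retracts is thick. In both cases, it contains all $\rG X$.
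\end{proof}

\begin{lemma}\label{lem:necessary}
Let $\rA\in\wC(\tth,\tth)$ be a dg algebra $1$-morphism, let $\Phi\colon\bfM_\rA\to\bfM^\circ$ be an $\HH$-equivalence up to summands, and put $Y=\Phi(\rA)$. Then $\Hom_\HH(\rE,\theta^Y_{\rG,Z})$ is surjective for all $Z\in\bfM^\circ(\ti)$, $\rG\in\cC(\ti,\tj)$ and $\rE\in\cC(\tth,\tj)$.
\end{lemma}
\begin{proof}
For $\rN$ in $\bfM_\rA$, the maps
\[
\Hom(\rH,\rN)\cong\Hom_{\bfM_\rA}(\rH\rA,\rN)\xrightarrow{\ \Phi\ }\Hom(\rH Y,\Phi\rN)
\]
define a dg morphism $\phi_\rN\colon\rN\to[Y,\Phi\rN]$. By assumption, $\Hom_\HH(\rH,\phi_\rN)$ is bijective for $\rH$ in $\cC$. Identifying $\Phi(\rG\rN)$ with $\rG\Phi\rN$, we have
\[
\phi_{\rG\rN}=\theta^Y_{\rG,\Phi\rN}\circ\rG\phi_\rN.
\]
Indeed, let $w\colon\rH\to\rN$ correspond to $w'\colon\rH\rA\to\rN$. After precomposition with $\rG w$, the two sides are the mates of $\Phi(\rG w')$ and $\rG\Phi(w')$. These agree, so \eqref{eq:dense} applies. This proves the claim for $Z=\Phi\rN$. It passes to retracts in $\HH$ by naturality.
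\end{proof}

\subsection{Square-zero extensions}

Let $T$ be a Tambara module at $\ti$ and $I$ a set. For each $\tj$, consider the dg category whose objects are symbols $\rG X$, $\rG\in\cC(\ti,\tj)$, with
\[
\Hom(\rG X,\rH X)=\Hom(\rG,\rH)\oplus\bigoplus_{n\in I}\Hom(\rG,T(\rH)).
\]
Composition and the action of a $1$-morphism $\rE$ are given by
\begin{align*}
(f',(t'_n))\circ(f,(t_n))&=\big(f'\circ f,\,(t'_n\circ f+T(f')\circ t_n)\big),\\
\rE(f,(t_n))&=\big(\rE f,\,(\tau_{\rE,\rH}\circ\rE t_n)\big).
\end{align*}
A $2$-morphism $\alpha$ acts at $\rG X$ by $(\alpha\rG,0)$. Naturality of $\tau$ in its two variables shows that $\rE$ acts by a dg functor and $\alpha$ by a natural transformation. The axioms for $\tau$ make the action unital and associative.

Passing to twisted complexes, we obtain a pretriangulated $2$-representation $\bfE_{T,I}$ with $\cC$-generator $X=\one_\ti X$. The morphisms with $f=0$ form an ideal of square zero. Deleting all $t_n$ defines a morphism $p$ from $\bfE_{T,I}^\circ$ to $\wC(\ti,-)$ with $p(\rG X)=\rG$.

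\begin{proposition}\label{prop:test}
Let $T$ be $\HH$-reduced. Let $I$ be a singleton if $\HH=\GG$, and $I=\mathbb{N}$ if $\HH=\K$. If there is an $\HH$-equivalence up to summands $\Phi\colon\bfM_\rA\to\bfE_{T,I}^\circ$, for some dg algebra $1$-morphism $\rA\in\wC(\tth,\tth)$, then $T$ is $\HH$-null.
\end{proposition}
\begin{proof}
Put $\bfE=\bfE_{T,I}$, $Y=\Phi(\rA)$ and $\rP=pY$. The object $Y$ is given by a twisting matrix and an idempotent matrix $e$. We first find an object $Y_0$, isomorphic to $Y$ in $\HH$ and with $pY_0=\rP$, and an index $n\in I$, such that the $n$-th components of both matrices of $Y_0$ vanish.

If $\HH=\K$, take $Y_0=Y$, since its matrices involve only finitely many indices. If $\HH=\GG$, let $Y_0$ be obtained by deleting the $T$-components of both matrices, and let $e_0$ be its idempotent. The matrices $e_0e$ and $ee_0$ are morphisms of degree zero between $Y$ and $Y_0$. Their composites are identities modulo the ideal of square zero, so they are invertible in $\GG$. In both cases, the conclusion of Lemma~\ref{lem:necessary} holds for $Y_0$.

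Let $\bfE'=\bfE_{T,I\setminus\{n\}}$. For $W$ in $(\bfE')^\circ$, there is a decomposition of complexes
\[
\Hom_{\bfE^\circ}(W,\rH X)=\Hom_{(\bfE')^\circ}(W,\rH X)\oplus\Hom(pW,T(\rH)).
\]
Indeed, it holds for $W=\rG X$, naturally for morphisms of $\bfE'$, and so extends to twisted complexes and their dg direct summands. Taking $W=\rE Y_0$, we obtain split epimorphisms of dg modules $\pi_\rH\colon[Y_0,\rH X]\to[\rP,T(\rH)]$. The formula for the action and \eqref{eq:dense} give
\[
\pi_\rG\circ\theta^{Y_0}_{\rG,X}=[\rP,\tau_{\rG,\one}]\circ\theta^{\rP}_{\rG,T(\one)}\circ\rG\pi_\one
\]
for $\rG\in\cC(\ti,\tj)$. The left-hand side is surjective on $\Hom_\HH(\rE,-)$ for all $\rE\in\cC(\tth,\tj)$. The right-hand side factors through $\rG[\rP,T(\one_\ti)]$, which is a zero object in $\HH$. Hence,
\[
\Hom_\HH(\rE\rP,T(\rG))\cong\Hom_\HH(\rE,[\rP,T(\rG)])=0.
\]

Consider the objects $W\in\bfE^\circ(\tj)$ with $\Hom_\HH(pW\shift{m},T(\rG))=0$ for all $m$. They are closed under shifts, cones and retracts in $\HH$, and they include all $\rE Y$. So they include the image of $\Phi$, and hence all objects. Taking $W=\rK X$ shows that $T$ is $\HH$-null.
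\end{proof}

\subsection{The reconstruction theorems}

\begin{theorem}\label{thm:strict}
For any dg $2$-category $\cC$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\cC$ has compact left adjoints;
\item for every pretriangulated $2$-representation $\bfM$ and every $\cC$-generator $X$, the morphism $\Psi_X\colon\bfM_{\rA_X}\to\bfM^\circ$ is a dg equivalence;
\item for every cyclic $\bfM$, there is a dg algebra $1$-morphism $\rA$ in $\wC$ such that $\bfM^\circ$ is dg equivalent to $\bfM_\rA$.
\end{enumerate}
In the situation of (b), $\rA_X$ lies in $\vv{\cC}$ if and only if $\bfM$ is compact. If $\cC$ is finite, it suffices to require (c) for compact $\bfM$.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:strong} and~\ref{lem:comparison}(a) show that (a) implies (b), which implies (c). Assume (c). A dg equivalence is a $\GG$-equivalence up to summands. So Proposition~\ref{prop:test} shows that every $\GG$-reduced Tambara module is $\GG$-null. Now (a) follows from Propositions~\ref{prop:tambara} and~\ref{prop:weak}(c).

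By Proposition~\ref{prop:tambara}(c), this argument needs only the $2$-representations $\bfE_{T^\GG,I}$ with $T=[\rF,-]\rK$ and $|I|=1$. If $\cC$ is finite, then $[\rF,\rG]$ is compact, and hence so is $[\rF,\rG]\rK$. Its quotient $T^\GG(\rG)$ has finite-dimensional values, so these $2$-representations are compact.

Finally, if $\bfM$ is compact, then so is $\rA_X$ by definition. Conversely, (a) gives
\[
[\rF X,\rG X]\cong[X,\rG X]({}^*\rF)\cong\rG\rA_X({}^*\rF),
\]
which is compact if $\rA_X$ is. Compact modules form a thick subcategory, so $\bfM$ is then compact.
\end{proof}

\begin{theorem}\label{thm:homotopy}
For any dg $2$-category $\cC$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\cC$ has weak left adjoints in $\K$;
\item for every pretriangulated $2$-representation $\bfM$ and every homotopy generator $X$, the morphism $\Psi_X\colon\bfM_{\rA_X}\to\bfM^\circ$ is a quasi-equivalence up to summands;
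\item for every cyclic $\bfM$, there are a dg algebra $1$-morphism $\rA$ in $\wC$ and a quasi-equivalence up to summands $\bfM_\rA\to\bfM^\circ$.
\end{enumerate}
They hold if every $1$-morphism of $\cC$ has a left adjoint in $\K\wC$, for instance in the homotopy $2$-category of $\cC$. If $\cC$ has one object, the existence of left adjoints in $\K\wC$ is also necessary.
\end{theorem}
\begin{proof}
Assume (a), and consider the Tambara module $T(\rG)=[X,\rG X]$ with $\tau_{\rG,\rH}=\theta^X_{\rG,\rH X}$. By Proposition~\ref{prop:tambara}, $T^\K$ is $\K$-null. This says that all $\theta^X_{\rG,X}$ are quasi-isomorphisms, so Lemma~\ref{lem:comparison}(b) gives (b). Clearly, (b) implies (c), and (c) implies (a) by Propositions~\ref{prop:test} and~\ref{prop:tambara}. The last two statements are Proposition~\ref{prop:weak}(a) and~(b).
\end{proof}

\begin{remark}
As in \cite{LM1}, a quasi-equivalence is a single morphism of $2$-representations. We do not claim that (a) remains necessary if the morphism in (c) is replaced by a zigzag.
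\end{remark}

\section{Quotient-simple \texorpdfstring{$2$}{2}-representations}\label{sec:simple}

Let $\cD$ be a \textbf{finitary} $2$-category. Thus, $\cD$ is $\Bbbk$-linear with finitely many objects, and its morphism categories are additive and idempotent split, with finite-dimensional morphism spaces and finitely many indecomposables. A finitary $2$-representation is an action on categories of the same kind. It is \textbf{simple transitive} if it is nonzero and has no nonzero proper $\cD$-stable ideal \cite{MM}. Similarly, a nonzero pretriangulated $2$-representation is \textbf{quotient-simple} if it has no nonzero proper stable dg ideal.

The dg $2$-category $\ov{\cD}$ is finite, so its compact $2$-representations are those with finite-dimensional morphism complexes. We regard them as $2$-representations of $\cD$.

\subsection{Graded \texorpdfstring{$2$}{2}-representations}

By a \textbf{graded $2$-representation} $\bfQ$, we mean an action of $\cD$ on dg categories with zero differential and morphism spaces of finite total dimension, which have shifts and finite direct sums, and in which idempotents of degree zero split. We call $\bfQ$ \textbf{graded simple} if it is nonzero and has no nonzero proper stable graded ideal.

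A finitary $2$-representation $\bfS$ gives a graded one, $\bfS^\gr$. Its objects are finitely supported families $(X^n)_{n\in\mathbb{Z}}$ in $\bfS$, and morphisms of degree $m$ are families $X^n\to Y^{n+m}$. Stable ideals of $\bfS$ correspond to stable graded ideals of $\bfS^\gr$.

For graded $\bfQ$, the category $\prod_\ti\GG(\bfQ(\ti))$ is Krull--Schmidt. By Gaussian elimination, each of its morphisms decomposes as
\begin{equation}\label{eq:gauss}
f\cong\id_{V}\oplus f',\qquad\text{with $f'$ in the radical.}
\end{equation}
The object $V$ is the image of $f$ modulo the radical, so it is unique up to isomorphism and additive in $f$. We call $f$ \textbf{split} if $f'=0$, or equivalently, if $f=f\circ g\circ f$ for some $g$. Using shifts, we apply these notions to all homogeneous morphisms.

Let $\bfJ(\bfQ)$ be the span of the homogeneous $f$ such that $\rF f$ is in the radical for all $1$-morphisms $\rF$ of $\cD$. This is a stable graded ideal, and it is proper if $\bfQ\neq0$. By \eqref{eq:gauss}, a stable graded ideal not contained in $\bfJ(\bfQ)$ contains the identity of a nonzero object.

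A $1$-morphism $\rG$ of $\cD$ is \textbf{splitting} if $\rG f$ is split for all homogeneous $f$. Splitting $1$-morphisms are closed under direct summands and under composition with any $1$-morphism on either side. The next lemma is a graded variant of \cite[Theorem~2]{KMMZ} and of its extension beyond the fiat case in \cite[Theorem~3.1]{Zi}. The use of Perron--Frobenius theory is taken from there. We include a direct proof.

\begin{lemma}\label{lem:splitting}
Let $\bfQ$ be graded simple. For every homogeneous $f\neq0$, there is a splitting $\rG$ with $\rG f\neq0$.
\end{lemma}
\begin{proof}
For $Y\neq0$, the stable ideal generated by $\id_Y$ is everything. So every indecomposable object is, up to shift, a summand of $\rF Y$ for an indecomposable $\rF$. In particular, there are finitely many indecomposables up to shift.

Let $\Omega$ be the direct sum of all indecomposable $1$-morphisms, acting on $\prod_\ti\GG(\bfQ(\ti))$. Its matrix of multiplicities, on indecomposables up to shift, has strictly positive entries. The Perron--Frobenius theorem gives $\lambda>0$ and an additive, shift invariant function $\ell$, positive on nonzero objects, with $\ell(\Omega Y)=\lambda\ell(Y)$ for all $Y$.

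For $f\colon Y\to Z$ as in \eqref{eq:gauss}, set $r(f)=\ell(V)\leq\ell(Y)$ and
\[
\delta(f)=r(\Omega f)-\lambda r(f)=r(\Omega f')\geq0.
\]
If $\delta(f)=0$, then $f'\in\bfJ(\bfQ)=0$, so $f$ is split. For all $N\geq1$, we have
\[
\sum_{n=1}^N\lambda^{-n-1}\delta(\Omega^nf)=\lambda^{-N-1}r(\Omega^{N+1}f)-\lambda^{-1}r(\Omega f)\leq\ell(Y).
\]
Let $m_{n,\rG}$ be the multiplicity of an indecomposable $\rG$ in $\Omega^n$. As $\delta$ is additive, $\delta(\Omega^nf)\geq m_{n,\rG}\,\delta(\rG f)$. Hence, if $\sum_n\lambda^{-n}m_{n,\rG}$ diverges, then $\delta(\rG f)=0$ for all $f$, and $\rG$ is splitting.

On the other hand, for $Y\neq0$ and all $n\geq1$,
\[
\sum_\rG\lambda^{-n}m_{n,\rG}\,\ell(\rG Y)=\ell(Y)>0.
\]
As there are finitely many $\rG$, the series diverges for some $\rG$ with $\rG Y\neq0$. The morphisms annihilated by all splitting $1$-morphisms therefore form a proper stable graded ideal, which must be zero.
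\end{proof}

\begin{proposition}\label{prop:graded}
Every graded simple $\bfQ$ is equivalent to $\bfS^\gr$ for a simple transitive $\bfS$. The shifts $\bfS\shift{n}$ are the minimal nonzero stable full subcategories of $\GG(\bfQ)$ closed under sums and summands. In particular, $\bfS$ is unique up to equivalence.
\end{proposition}
\begin{proof}
For $Y\neq0$, the additive closure of the objects $\rF Y$ in $\GG(\bfQ)$ is a finitary $2$-representation. Choose one, $\bfS$, with the fewest indecomposables. Then $\bfS$ is generated by each of its nonzero objects, and so is every $\bfS\shift{n}$. Two such shifts thus coincide or have no nonzero object in common.

If $\bfS=\bfS\shift{n}$ with $n\neq0$, then by finiteness some indecomposable is isomorphic to a nontrivial shift of itself. It then has an invertible endomorphism of nonzero degree, which contradicts finite-dimensionality. By the first paragraph of the previous proof, every indecomposable therefore lies in exactly one $\bfS\shift{n}$.

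Let $f\colon Y\to Z\shift{n}$ have degree zero, where $Y,Z$ are in $\bfS$ and $n\neq0$. For splitting $\rG$, the morphism $\rG f$ is split, and its source and target have no common summand. So $\rG f=0$, and $f=0$ by Lemma~\ref{lem:splitting}. Thus, $(X^n)_n\mapsto\bigoplus_nX^n\shift{-n}$ is an equivalence $\bfS^\gr\to\bfQ$. The remaining statements follow.
\end{proof}

\subsection{The classification}

Let $\bfS$ be simple transitive. We identify $\ov{\bfS}$ with the $2$-representation on bounded complexes over $\bfS$. We attach two kinds of $2$-representations to $\bfS$.
\begin{itemize}
\item Let $\bfU$ be a $\cD$-stable collection of thick triangulated subcategories $\bfU(\ti)\subseteq\K(\ov{\bfS}(\ti))$, possibly zero. Then $\ov{\bfS}_\bfU\subseteq\ov{\bfS}$ consists of the complexes which lie in $\bfU$. In particular, $\ov{\bfS}_0$ consists of the contractible complexes.
\item Let $D=\Bbbk[x]/(x^2)$ with $\deg x=-1$ and $\del x=1$. Then $D\otimes\bfS^\gr$ has the objects of $\bfS^\gr$, with morphism spaces tensored with $D$ using the Koszul sign rule.
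\end{itemize}

\begin{lemma}\label{lem:models}
The $\ov{\bfS}_\bfU$ are exactly the nonzero stable collections of thick subcategories of $\ov{\bfS}$. They and $D\otimes\bfS^\gr$ are pretriangulated, compact, dg idempotent complete and quotient-simple.
\end{lemma}
\begin{proof}
Let $\bfN\subseteq\ov{\bfS}$ be nonzero, stable and thick. For $X$ in $\bfN$, the complex $\Cone(\id_X)$ is the direct sum of the $\Cone(\id_{X^n})\shift{-n}$. By transitivity, $\bfN$ contains $\Cone(\id_Y)$ for all $Y$ in $\bfS$, and hence all contractible complexes. If $Y$ is a retract of $X$ in $\K$, then it is a dg direct summand of $X\oplus\Cone(\id_Y)$. So $\bfN$ is of the form $\ov{\bfS}_\bfU$. The converse is clear.

A nonzero stable graded ideal of $\bfN$ is the restriction of the stable graded ideal which it generates in $\bfS^\gr$, so it is everything. In particular, $\bfN$ is quotient-simple. Its other properties are inherited from $\ov{\bfS}$.

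The cocycles of $D\otimes\bfS^\gr$ form $\bfS^\gr$, so dg idempotents split. Every dg morphism $f\colon X\to Y$ equals $\del(xf)$, so $Y\oplus X\shift{1}$ is a cone of $f$. A nonzero dg ideal contains a nonzero cocycle, hence all cocycles, hence all identities. Compactness is clear.
\end{proof}

Stable dg ideals of $\bfN$ and of $\bfN^\circ$ correspond to each other, so we may restrict to dg idempotent complete $2$-representations. The ideals $\bfJ_\pm$ in the following proof are modelled on the internal and external dg ideals of Orlov \cite{Or}. The second case resembles Block's theorem on differentiably simple rings \cite{Bl} and the description of acyclic dg algebras in \cite{AG}.

\begin{theorem}\label{thm:class}
Let $\cD$ be a finitary $2$-category. Up to dg equivalence, the compact, dg idempotent complete, quotient-simple pretriangulated $2$-representations of $\ov{\cD}$ are precisely the
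\[
\ov{\bfS}_\bfU\qquad\text{and}\qquad D\otimes\bfS^\gr,
\]
with $\bfS$ simple transitive. The two families are disjoint. The pair $(\bfS,\bfU)$ in the first, and $\bfS$ in the second, are unique up to equivalence.
\end{theorem}
\begin{proof}
The listed $2$-representations have these properties by Lemma~\ref{lem:models}. Let $\bfN$ be any $2$-representation which has them. Let $\bfQ$ be obtained from $\bfN$ by forgetting the differential and splitting all idempotents of degree zero. Let $\bfJ$ be the restriction of $\bfJ(\bfQ)$ to $\bfN$.

\emph{Case 1: $\bfJ=0$.} Then $\bfJ(\bfQ)=0$. So every nonzero stable graded ideal of $\bfQ$ contains a nonzero idempotent $e$ of degree zero in $\bfN$. Since $\del e=\del(e)e+e\del(e)$, the stable ideal of $\bfN$ generated by $e$ is a dg ideal, and hence everything. Thus, $\bfQ$ is graded simple, and we identify it with some $\bfS^\gr$ by Proposition~\ref{prop:graded}.

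Each object $X$ of $\bfN$ is now a family $(X^n)_n$, with projections $e_n\in\End(X)$. A morphism $f\colon X\to Y$ of degree $m$ satisfies $fe_n=e_{n+m}f$. Define
\begin{equation}\label{eq:dX}
d_X=\sum_n\del(e_n)e_n=-\sum_ne_n\del(e_n),
\end{equation}
where the two sums agree because $\sum_ne_n^2=\id_X$. We apply $\del$ to $f=\sum_ne_{n+m}fe_n$. As $\del f$ has degree $m+1$, the terms $e_{n+m}\del(f)e_n$ vanish, and we obtain
\begin{equation}\label{eq:inner}
\del f=d_Yf-(-1)^mfd_X.
\end{equation}
Hence, $0=\del^2(e_n)=d_X^2e_n-e_nd_X^2$. So $d_X^2e_n=e_nd_X^2e_n$, which is zero since $d_X^2$ has degree $2$. Thus, $d_X^2=0$. Moreover, $d_{\rF X}=\rF d_X$ for $\rF$ in $\cD$, since $\rF$ preserves $\del$ and the $e_n$.

By \eqref{eq:inner}, $X\mapsto(X,d_X)$ is a fully faithful morphism of dg $2$-representations $\bfN\to\ov{\bfS}$. Its essential image is nonzero, stable and thick, so it is some $\ov{\bfS}_\bfU$ by Lemma~\ref{lem:models}.

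\emph{Case 2: $\bfJ\neq0$.} By the Leibniz rule,
\[
\bfJ_-=\{f\in\bfJ\mid\del f\in\bfJ\}\qquad\text{and}\qquad\bfJ_+=\bfJ+\del\bfJ
\]
are stable dg ideals. So $\bfJ_-=0$, and $\bfJ_+$ is everything. It follows that $\del$ is injective on $\bfJ$, that all morphism complexes decompose as $\del\bfJ\oplus\bfJ$, and that $\del\bfJ$ consists of all cocycles. These cocycles form a graded $2$-representation $\bfZ$.

For each object $X$, there is a unique $x_X\in\bfJ$ with $\del x_X=\id_X$, and it has degree $-1$. For a cocycle $f\colon X\to Y$ of degree $m$, for $g\colon X\to Y$ in $\bfJ$, and for $\rF$ in $\cD$, we have
\[
x_X^2=0,\qquad x_Yf=(-1)^mfx_X,\qquad g=x_Y\,\del g,\qquad \rF x_X=x_{\rF X}.
\]
Indeed, in each equation, both sides lie in $\bfJ$ and have the same differential. Therefore, $f+xf'\mapsto f+x_Yf'$ is an isomorphism $D\otimes\bfZ\to\bfN$ of dg $2$-representations. A stable graded ideal $\mathbf{I}$ of $\bfZ$ gives a stable dg ideal $D\otimes\mathbf{I}$. So $\bfZ$ is graded simple, and $\bfN\simeq D\otimes\bfS^\gr$ by Proposition~\ref{prop:graded}.

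\emph{Uniqueness.} In $D\otimes\bfS^\gr$, the element $x$ generates a nonzero proper stable graded ideal. By the proof of Lemma~\ref{lem:models}, $\ov{\bfS}_\bfU$ has none. So the families are disjoint. In the second family, $\bfS^\gr$ is recovered by taking cocycles, and it determines $\bfS$.

For $\bfN=\ov{\bfS}_\bfU$, we have $\bfQ\simeq\bfS^\gr$. So a dg equivalence $\ov{\bfS}_\bfU\to\ov{\bfS'}_{\bfU'}$ induces an equivalence $\bfS^\gr\to(\bfS')^\gr$. By Proposition~\ref{prop:graded}, after composing with a shift, the latter comes from an equivalence $\bfS\to\bfS'$. It then preserves the $e_n$, and hence the differentials of complexes, which are given by \eqref{eq:dX}. So it takes $\bfU$ to $\bfU'$.
\end{proof}

\subsection{The weakly fiat case}

In a weakly fiat $2$-category, every $1$-morphism has a left adjoint. This is all that we use.

\begin{corollary}\label{cor:fiat}
Let $\cD$ be weakly fiat. Each simple transitive $\bfS$ contributes exactly three $2$-representations to Theorem~\ref{thm:class}, namely $\ov{\bfS}$, $\ov{\bfS}_0$ and $D\otimes\bfS^\gr$. The last two are acyclic. Hence, $\bfS\mapsto\ov{\bfS}$ is a bijection from equivalence classes of simple transitive $2$-representations of $\cD$ to dg equivalence classes of non-acyclic, compact, dg idempotent complete, quotient-simple $2$-representations of $\ov{\cD}$.
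\end{corollary}
\begin{proof}
Let $\bfU$ contain a non-contractible complex $X$. We have to show that $\bfU$ is everything. If $\rG$ is splitting for $\bfS^\gr$, then so is ${}^*\rG$, being a summand of $({}^*\rG)\rG({}^*\rG)$. By Lemma~\ref{lem:splitting} and transitivity, every object of $\bfS$ is a summand of some $\rG Y$ with $\rG$ splitting and $Y$ in $\bfS$. Since $\Hom_\K(X,X)\neq0$, there are such $\rG$, $Y$ and an integer $n$ with
\[
0\neq\Hom_\K(X,\rG Y\shift{n})\cong\Hom_\K(({}^*\rG)X,Y\shift{n}).
\]
So $({}^*\rG)X$ is not contractible. Its differentials are split, so it is the direct sum of a contractible complex and a nonzero complex with zero differential. Thus, $\bfU$ contains a nonzero object of $\bfS$. By transitivity, it contains all of them, and hence all complexes.
\end{proof}

\begin{remark}
Compactness cannot be omitted in this section. Already for $\cD=\cC_\Bbbk$, the twisted complexes over any dg algebra without nonzero proper dg ideals form a quotient-simple $2$-representation. This includes all infinite-dimensional simple algebras.
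\end{remark}

\section{Examples}\label{sec:ex}

\subsection{A compact cyclic \texorpdfstring{$2$}{2}-representation which is not internal}\label{sec:kronecker}

Let $A$ be the path algebra of the Kronecker quiver. Let $\cC$ be the dg $2$-category of bounded complexes over the additive closure of the bimodules $A$ and $\rF=A\otimes_\Bbbk A$. Since $A$ is hereditary and has no nonzero projective-injective module,
\[
\Hom_{A\text{-}A}(A,A\otimes_\Bbbk A)\cong\Hom_A(A^*,A)=0.
\]
For $\rG$ in $\cC$, the complex $\rF\rG$ consists of projective bimodules, so $\Hom(\one,\rF\rG)=0$. By \eqref{eq:dense}, the same holds for $\rG$ in $\wC$. So $\rF$ has no left adjoint, and $\Hom_{\bfM_\rA}(\rA,\rF\rA)=0$ for every dg algebra $1$-morphism $\rA$.

The natural $2$-representation on bounded complexes of finitely generated projective $A$-modules is compact and cyclic. It satisfies $\Hom(Y,\rF Y)\cong\Hom_A(Y,A)\otimes_\Bbbk Y\neq0$ for all $Y\neq0$. Hence, it is not of the form $\bfM_\rA$.

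Since $\cC$ is finite, its principal $2$-representation is compact. So the ``only if'' part of \cite[Lemma~3.9]{LM1}, and the assertion in \cite[Section~5.1]{LM1} that $\cC_A$ has compact left adjoints, need additional hypotheses. Neither is used above, and \cite[Corollary~4.11]{LM1} is not affected.

\subsection{Weak left adjoints which are not left adjoints}\label{sec:twoobjects}

Keep $A$ as above and let $e$ be a primitive idempotent. Take objects $\ti,\tj$ corresponding to $\Bbbk$ and $A$, and bimodules $\rU=Ae\colon\ti\to\tj$ and $\rR=eA\colon\tj\to\ti$. Let $\cC$ be the pretriangulated $2$-category of complexes of bimodules generated by the identities, $\rU$ and $\Cone(\id_\rR)$. As in Section~\ref{sec:kronecker}, $\Hom(\one_\tj,\rU\rG)=0$ for all $\rG\in\wC(\tj,\ti)$. So $\rU$ has no left adjoint in $\K\wC$.

After forgetting differentials and splitting idempotents, $\rU$ has the right adjoint $\rR$, with invertible unit $\one_\ti\to\rR\rU$. So $\rU$ acts fully faithfully in every $2$-representation $\bfM$. For $X\in\bfM(\ti)$, the morphism $\theta^X_{\rU,X}$ is the map $\End(X)\to\End(\rU X)$, and so is invertible. Every $1$-morphism of $\cC$ is homotopy equivalent to a sum of shifts of an identity or of $\rU$. By Lemma~\ref{lem:comparison}(b), the conditions of Theorem~\ref{thm:homotopy} hold. Thus, the homotopy analogue of Proposition~\ref{prop:weak}(c) is false.

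\subsection{A non-acyclic quotient-simple \texorpdfstring{$2$}{2}-representation which is not a hull}\label{sec:nonfiat}

Let $A$ be the algebra of upper triangular $2\times2$ matrices, $e=e_{11}$ and $\rG=A\otimes_\Bbbk eA$. As $\rG\rG\cong\rG\oplus\rG$, the additive closure of $A\oplus\rG$ defines a finitary $2$-category $\cD$. Let $\bfS$ be its action on finitely generated projective $A$-modules. The right module $eA$ is faithful, so $\rG f$ has $\id_A$ as a summand for all $f\neq0$. Hence, $\bfS$ is simple transitive.

Let $\bfU$ consist of the complexes $Y$ such that $eY$ is acyclic. It is stable and thick, and it does not contain $A$. It contains the non-contractible complex $Ae\to A(1-e)$ given by right multiplication by $e_{12}$. By Theorem~\ref{thm:class}, $\ov{\bfS}_\bfU$ is compact, quotient-simple, not acyclic, and not dg equivalent to the hull of any simple transitive $2$-representation.

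\subsection{Zigzag algebras and Soergel bimodules}

Let $\Bbbk$ be algebraically closed and $A\neq\Bbbk$ a finite-dimensional basic, connected, weakly symmetric algebra, such as a zigzag algebra. The finitary $2$-category $\cC_A$ of projective bimodules is fiat. It has two simple transitive $2$-representations, the trivial and the natural one \cite{MM}. By Corollary~\ref{cor:fiat}, its pretriangulated hull has exactly six compact, dg idempotent complete, quotient-simple $2$-representations, two of which are not acyclic.

Corollary~\ref{cor:fiat} also applies to Soergel bimodules over the complex coinvariant algebra of a finite Coxeter group. It reduces the compact classification problem for complexes of Soergel bimodules to the finitary one studied in \cite{MMMTZ}. These are the two settings for categorical braid group actions in \cite[Section~5.5]{LM1}.

\begin{thebibliography}{MMMTZ}

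\bibitem[AG]{AG} S.~T. Aldrich, J.~R. Garc\'ia Rozas, \emph{Exact and semisimple differential graded algebras}, Comm. Algebra \textbf{30} (2002).

\bibitem[Bl]{Bl} R.~E. Block, \emph{Determination of the differentiably simple rings with a minimal ideal}, Ann. of Math. (2) \textbf{90} (1969).

\bibitem[Da]{Da} B.~Day, \emph{On closed categories of functors}, Reports of the Midwest Category Seminar IV, Lecture Notes in Math. \textbf{137}, Springer, 1970.

\bibitem[DSS]{DSS} C.~L. Douglas, C.~Schommer-Pries, N.~Snyder, \emph{The balanced tensor product of module categories}, arXiv:1406.4204.

\bibitem[K]{K} G.~M. Kelly, \emph{Basic concepts of enriched category theory}, London Math. Soc. Lecture Note Ser. \textbf{64}, Cambridge University Press, 1982.

\bibitem[KMMZ]{KMMZ} T.~Kildetoft, M.~Mackaay, V.~Mazorchuk, J.~Zimmermann, \emph{Simple transitive $2$-representations of small quotients of Soergel bimodules}, arXiv:1605.01373.

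\bibitem[LM1]{LM1} R.~Laugwitz, V.~Miemietz, \emph{Pretriangulated $2$-representations via dg algebra $1$-morphisms}, arXiv:2205.09999. Numbering refers to the version dated April 22, 2025.

\bibitem[LM2]{LM2} R.~Laugwitz, V.~Miemietz, \emph{Differential graded cell $2$-representations}, arXiv:2212.07753.

\bibitem[MMMT]{MMMT} M.~Mackaay, V.~Mazorchuk, V.~Miemietz, D.~Tubbenhauer, \emph{Simple transitive $2$-representations via (co)algebra $1$-morphisms}, arXiv:1612.06325.

\bibitem[MMMTZ]{MMMTZ} M.~Mackaay, V.~Mazorchuk, V.~Miemietz, D.~Tubbenhauer, X.~Zhang, \emph{Simple transitive $2$-representations of Soergel bimodules for finite Coxeter types}, Proc. Lond. Math. Soc. \textbf{126} (2023).

\bibitem[MMV]{MMV} M.~Mackaay, V.~Miemietz, P.~Vaz, \emph{Almost finitary birepresentation theory and applications to affine Soergel bimodules}, arXiv:2604.20604.

\bibitem[MM]{MM} V.~Mazorchuk, V.~Miemietz, \emph{Transitive $2$-representations of finitary $2$-categories}, arXiv:1404.7589.

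\bibitem[Or]{Or} D.~Orlov, \emph{Finite-dimensional differential graded algebras and their geometric realizations}, arXiv:1907.08162.

\bibitem[Os]{Os} V.~Ostrik, \emph{Module categories, weak Hopf algebras and modular invariants}, arXiv:math/0111139.

\bibitem[St]{St} M.~Stroi\'nski, \emph{Module categories, internal bimodules and Tambara modules}, arXiv:2210.13443.

\bibitem[SZ]{SZ} M.~Stroi\'nski, T.~Zorman, \emph{Reconstruction of module categories in the infinite and non-rigid settings}, arXiv:2409.00793.

\bibitem[Ta]{Ta} D.~Tambara, \emph{Distributors on a tensor category}, Hokkaido Math. J. \textbf{35} (2006).

\bibitem[Zi]{Zi} J.~Zimmermann, \emph{Simple transitive $2$-representations of left cell $2$-subcategories of projective functors for star algebras}, arXiv:1805.05724.

\end{thebibliography}

\end{document}
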